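\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\oo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Contraction algebras of non-isolated compound Du Val singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Donovan--Wemyss conjecture, now a theorem, says that an isolated compound Du Val singularity is determined by the contraction algebra of a crepant resolution. We show that its extension to non-isolated singularities is false. For every $n\ge5$ we construct uncountably many $cD_n$--singularities, pairwise non-isomorphic, which have crepant resolutions with isomorphic contraction algebras. We also prove that the extension does hold in type $cA$. Both results come from computing traces along a chain of summands of a cluster tilting module.
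\end{abstract}

\maketitle

\section*{Introduction}

Burban, Iyama, Keller and Reiten \cite{BIKR} studied the stable endomorphism algebras of cluster tilting modules over odd-dimensional hypersurface singularities. For a plane curve $f_1\cdots f_n=0$ with smooth branches, they showed that the partial products $f_1\cdots f_j$ define a cluster tilting module. They matched the existence of such a module with that of a crepant resolution of the threefold $uv=f_1\cdots f_n$. Their algebras were later recognized as the \emph{contraction algebras} of Donovan and Wemyss \cite{DW1,DW2}, which control the non-commutative deformations of the exceptional curves in a crepant resolution of a compound Du Val (cDV) singularity.

Donovan and Wemyss conjectured that the contraction algebra of a smooth flop determines the singularity, and August \cite{Aug} formulated this for reducible fibres in terms of derived equivalence. The conjecture was proved by combining the work of August and of Hua--Keller \cite{HK} with the derived Auslander--Iyama correspondence of Jasso--Muro. See \cite{JKM}, and \cite{W2} for a recent survey.

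Flops are the crepant resolutions of \emph{isolated} cDV singularities. In the non-isolated case the resolution contracts a divisor to a curve. The contraction algebra is still defined \cite{DW2}, but it has infinite dimension. Brown and Wemyss \cite{BW} treat both cases in their programme of classifying contractions through Jacobian algebras, and Zhang \cite{Z} studies both in type $cA$. The basic question for such a classification is whether the contraction algebra still determines the singularity. The proof in \cite{JKM} does not apply, since it uses that the cluster tilting module is rigid and that the algebra is finite dimensional. To our knowledge the question has remained open.

In this paper we answer it negatively. In each type $cD_n$ with $n\ge5$ we find a one-parameter family in which the singularity varies and the contraction algebra does not. The singular locus is a smooth curve of transversal type $A_1$. In type $cA$, on the other hand, we show that the answer is positive.

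In type $cA$ we work along the chain of partial products from \cite{BIKR}. Consecutive terms are joined by two maps, and both compositions are multiplication by one factor. This allows us to compute the algebra modulo commutators. The computation recovers the branches of the curve, because every central element of the algebra comes from a function on the singularity. In type $cD$ the long arm of the Dynkin diagram carries a similar chain. When the highest root vanishes identically, we find a central element supported at the first vertex of the chain. Adding it to the equation of a hyperplane section changes the parameters of the singularity and preserves the algebra. For suitable parameters this change cannot be undone by a change of coordinates.

We use several other known ideas. The description of cDV singularities by deformed preprojective algebras is due to Cachazo--Katz--Vafa \cite{CKV} and Karmazyn \cite{Kar}, and builds on \cite{CBH,KM}. Centres and trace spaces of central extensions of preprojective algebras were determined, for generic parameters, by Etingof--Latour--Rains \cite{ELR}. Integrating a derivation to trivialize a family is the path method of Moser and Mather. Our counterexample is analogous to the one of Gaffney--Hauser \cite{GH}, who showed that the Tjurina algebra need not determine a non-isolated hypersurface singularity. The result in type $cA$ overlaps with \cite{JKM} in the isolated case, and should be compared with the classification results of \cite{Z}.

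In section \ref{main} we state the results, and in section \ref{typeA} we treat type $cA$. In section \ref{typeD} we construct $cD_n$--singularities together with cluster tilting modules. Section \ref{central} gives a criterion for their contraction algebras to be constant in a family. In section \ref{family} we exhibit a non-trivial family satisfying the criterion.

We work over $\CC$. We put $\oo=\CC[[t]]$, and a prime denotes $\partial/\partial t$. A composition $fg$ of maps or paths means first $g$, then $f$.

\section{Main results}\label{main}

A \emph{cDV singularity} is a complete local ring $R=\CC[[x,y,z,t]]/(f)$ whose general hyperplane section is a Du Val singularity. It is of type $cA_n$, $cD_n$ or $cE_n$ according to the type of this section. We do not assume that $R$ is an isolated singularity. Crepant resolutions are assumed to be projective.

\begin{definition}
We call $M\in\CM(R)$ a \emph{cluster tilting module} if $R$ is a direct summand of $M$ and $\End_R(M)$ is a Cohen--Macaulay $R$-module of global dimension three.
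\end{definition}

By \cite[Cor.~5.9]{IW1} these are the CT modules of Iyama--Wemyss. For isolated singularities they are the cluster tilting objects of \cite{BIKR}. We shall use the following results.
\begin{itemize}
\item Basic cluster tilting $R$-modules correspond bijectively to crepant resolutions $\pi\colon Y\to\Spec R$. The module attached to $\pi$ is the direct image of Van den Bergh's tilting bundle \cite{V}, and its non-free summands correspond to the curves over the closed point \cite[Section 6]{W1}.
\item The contraction algebra of $\pi$ is the stable endomorphism algebra $\ul{\End}_R(M)$ of this module \cite{DW2}. We may take this as its definition.
\item A singularity of type $cA$ has the form $uv=f_1\cdots f_n$ with irreducible $f_i\in\CC[[x,y]]$. It has a cluster tilting module if and only if $f_i\notin(x,y)^2$ for all $i$. The basic ones are then the modules $\bigoplus_{j=0}^{n-1}(u,f_1\cdots f_j)$, for the various orderings of the factors \cite[Th.~5.1]{IW2}.
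\end{itemize}

Our main result is proved in sections \ref{typeD}--\ref{family}.

\begin{theorem}\label{main1}
For any $n\ge5$ there are $cD_n$--singularities $R_s$ $(s\in\CC)$ and crepant resolutions $\pi_s\colon Y_s\to\Spec R_s$ with the following properties.
\begin{itemize}
\item[(a)] The singular locus of $R_s$ is a smooth curve of transversal type $A_1$.
\item[(b)] The contraction algebras of the $\pi_s$ are all isomorphic.
\item[(c)] For any $s_0\in\CC$ there are only finitely many $s$ with $R_s\simeq R_{s_0}$.
\end{itemize}
\end{theorem}

\begin{corollary}
A non-isolated cDV singularity is not determined by the isomorphism class, and hence not by the derived equivalence class, of the contraction algebra of a crepant resolution. One algebra can arise from uncountably many non-isomorphic singularities.
\end{corollary}

We show in section \ref{typeA} that there is no such example in type $cA$.

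\begin{theorem}\label{main2}
Let $R$ and $\widetilde R$ be singularities of type $cA$, not necessarily isolated. If they have crepant resolutions with isomorphic contraction algebras, then $R\simeq\widetilde R$.
\end{theorem}

We do not decide the types $cD_4$ and $cE$. The fibre of $\pi_s$ over the closed point has $n$ components, so the case of an irreducible fibre is not decided here either.

For example, let $n=5$. For $w^4=1$ put
\[
z_w=wt^6+t^8-\tfrac1{24}w^3t^{10}+st^{14},\qquad F(z)=(z_1-z)\prod_{w^4=1}(z_w-z),
\]
and choose $P\in\oo$ with $P^2=F(0)$. Then the family in Theorem \ref{main1} is
\[
R_s=\CC[[t,z,y,v]]\Big/\Big(v^2-zy^2-2Py-\frac{P^2-F(z)}{z}\Big).
\]

\section{Singularities of type $cA$}\label{typeA}

Let $S=\CC[[x,y]]$ with maximal ideal $\mm$, and let $f=f_1\cdots f_n$ with $n\ge2$ and $f_i\in\mm\setminus\mm^2$. The factors need not be distinct. Put
\[
p_j=f_1\cdots f_j,\qquad q_j=f_{j+1}\cdots f_n,\qquad S_j=S/(p_j).
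\]
By Kn\"orrer periodicity \cite{Kn}, the contraction algebra for this ordering is
\[
A=\ul{\End}_{S/(f)}(S_1\oplus\cdots\oplus S_{n-1}).
\]
We denote by $e_j$ the idempotent of $S_j$, and put $e_0=e_n=0$. For $i\le j$ we have
\begin{equation}\label{homs}
\ul{\Hom}(S_i,S_j)\simeq S/(p_i,q_j)\simeq\ul{\Hom}(S_j,S_i).
\end{equation}
The first module is generated by multiplication with $f_{i+1}\cdots f_j$, and the second by the projection. Both compositions of these generators are multiplication with $f_{i+1}\cdots f_j$. In particular, two distinct vertices $i,j$ of the quiver of $A$ are joined by an arrow precisely when $|i-j|=1$.

\begin{lemma}\label{centre}
The natural map from $S$ to the centre of $A$ is surjective.
\end{lemma}

\begin{proof}
A central element has the form $\sum g_je_j$ with $g_j\in S$ and $g_{j+1}-g_j\in(p_j,q_{j+1})$. Assume that $g\in S$ is congruent to $g_i$ modulo $(p_i,q_i)$ for all $i\le j$. Then $g_{j+1}-g=\alpha p_j+\beta q_{j+1}$ for some $\alpha,\beta\in S$. Since $p_j\in(p_i)$ for $i\le j$, the element $g+\alpha p_j$ has the same property for all $i\le j+1$. The assertion follows by induction.
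\end{proof}

We call $t\in\mm$ \emph{transversal} if $(t,f_i)=\mm$ for all $i$. In this case we can write $S=\oo[[y]]$, and $f_i$ is a unit multiple of $y-\la_i$ with $\la_i\in t\oo$. Put
\[
L=\{(g(\la_1),\dots,g(\la_n))\mid g\in\oo[[y]]\}\subset\oo^n.
\]

\begin{lemma}\label{traceA}
The kernel of the map $\oo^n\to A/[A,A]$ given by $(g_i)\mapsto\sum_{i=1}^ng_i(e_i-e_{i-1})$ is $L$.
\end{lemma}

\begin{proof}
Let $g\in S$ and $1\le j\le n$. The element $g-g(\la_j)$ is divisible by $f_j$, so $(g-g(\la_j))e_j$ and $(g-g(\la_j))e_{j-1}$ differ by a commutator. By induction we obtain
\[
ge_j\equiv\sum_{i\le j}g(\la_i)(e_i-e_{i-1})\pmod{[A,A]}.
\]
The case $j=n$ shows that $L$ is contained in the kernel.

Conversely, define $\tau\colon A\to\oo^n/L$ to be zero on $e_iAe_j$ for $i\ne j$, and by
\[
\tau(ge_j)=(g(\la_1),\dots,g(\la_j),0,\dots,0).
\]
This vector is zero if $p_j$ divides $g$, and lies in $L$ if $q_j$ divides $g$. Hence $\tau$ is well defined. It vanishes on commutators by \eqref{homs}, since $f_{i+1}\cdots f_j$ vanishes at $\la_{i+1},\dots,\la_j$. Finally $\tau(e_i-e_{i-1})$ is the class of the $i$-th unit vector, also for $i=n$. So the kernel is contained in $L$.
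\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We mark the data belonging to $\widetilde R$ with a tilde, and identify $\widetilde A$ with $A$. Counting simple modules gives $\widetilde n=n$. After an inner automorphism and a comparison of quivers, we have either $\widetilde e_j=e_j$ for all $j$ or $\widetilde e_j=e_{n-j}$ for all $j$.

Consider the vector space of pairs $(t,\widetilde t\,)\in\mm\times\widetilde\mm$ having the same image in $A$. By Lemma \ref{centre} it surjects onto both factors. Transversality of $t$ and $\widetilde t$ therefore means that finitely many non-zero linear forms do not vanish, and we can choose a pair with both members transversal. The two $\oo$-algebra structures on $A$ then coincide. By Lemma \ref{traceA} we have $L=\widetilde L$, after reversing the numbering of the $\widetilde\la_i$ if necessary.

Thus there is $g\in\oo[[y]]$ with $\widetilde\la_i=g(\la_i)$ for all $i$, and similarly in the other direction. In particular $\la_i-\la_j$ and $\widetilde\la_i-\widetilde\la_j$ generate the same ideal. If all $\la_i$ are equal, then both singularities are isomorphic to $uv=y^n$. Otherwise $\partial g/\partial y$ is a unit. Then $(t,y)\mapsto(t,g)$ is an automorphism of $S$ which takes $y-\widetilde\la_i$ to a unit multiple of $y-\la_i$ for each $i$. Hence $R\simeq\widetilde R$.
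\end{proof}

\section{Singularities of type $cD$}\label{typeD}

From now on let $n\ge5$. Let $Q$ be the extended Dynkin quiver of type $\widetilde D_n$ with vertices $0,\dots,n$ and arrows
\[
b\colon2\to0,\qquad c_j\colon j+1\to j\ \ (1\le j\le n-3),\qquad d_1\colon n-1\to n-2,\qquad d_2\colon n\to n-2.
\]
Its double has in addition a reverse arrow $a^*$ for each $a\in Q_1$. We fix non-zero elements
\[
\la_1,\dots,\la_n\in t\oo\qquad\text{with}\qquad\la_2=-\la_1.
\]
Let $\La(\la)$ be the completed path algebra of the double over $\oo$, modulo the closed ideal generated by the relation
\begin{equation}\label{rel}
\sum_{a\in Q_1}(aa^*-a^*a)=\sum_{i=1}^n\la_i\ep_i,
\end{equation}
where
\[
\ep_1=e_1,\quad\ep_i=e_i-e_{i-1}\ (2\le i\le n-2),\quad\ep_{n-1}=e_{n-1}+e_n-e_{n-2},\quad\ep_n=e_n-e_{n-1}.
\]
We put
\[
R(\la)=e_0\La(\la)e_0,\qquad A(\la)=\La(\la)/\La(\la)e_0\La(\la),
\]
and we usually omit $\la$. Let
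\begin{equation}\label{defh}
F=\prod_{i=1}^n(\la_i^2-z),\qquad P=\la_1\cdots\la_n,\qquad h=zy^2+2Py+\frac{P^2-F}{z}.
\end{equation}

The aim of this section is the following result. It is a special case of the picture in \cite{KM,Kar}. We give a proof, since we need both the exact equation and the identities which lead to it.

\begin{proposition}\label{geom}
\begin{itemize}
\item[(a)] We have $R\simeq\oo[[z,y,v]]/(v^2-h)$, and this is a $cD_n$--singularity.
\item[(b)] $A$ is the contraction algebra of a crepant resolution of $\Spec R$.
\item[(c)] If $\la_1^2,\la_3^2,\dots,\la_n^2$ are distinct, then the singular locus of $R$ is a smooth curve of transversal type $A_1$.
\end{itemize}
\end{proposition}

We begin with some identities in $\La$. Define $\zeta\in\bigoplus_{j=2}^{n-2}e_j\La e_j$ by
\[
\zeta e_2=b^*b+c_1^*c_1+\la_2e_2,\qquad\zeta e_j=c_{j-1}^*c_{j-1}+\la_je_j\quad(3\le j\le n-2).
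\]
By \eqref{rel} we have
\begin{equation}\label{chain}
c_jc_j^*=(\zeta-\la_{j+1})e_j,\qquad c_j^*c_j=(\zeta-\la_{j+1})e_{j+1}\qquad(2\le j\le n-3).
\end{equation}
So $\zeta$ commutes with these arrows, and they form a chain as in section \ref{typeA}, with factors $\zeta-\la_i$.

At the vertex $n-2$ we put
\[
X_1=d_1d_1^*+\tfrac12(\la_{n-1}-\la_n),\qquad X_2=d_2d_2^*+\tfrac12(\la_{n-1}+\la_n),\qquad\eta=X_1-X_2.
\]
Then $X_1^2=\frac14(\la_{n-1}-\la_n)^2$, $X_2^2=\frac14(\la_{n-1}+\la_n)^2$ and $\zeta e_{n-2}=X_1+X_2$. With $m=\la_{n-1}\la_n$, it follows that
\begin{equation}\label{fork}
\zeta\eta+\eta\zeta=-2m,\qquad\zeta^2+\eta^2=\la_{n-1}^2+\la_n^2\qquad\text{in }e_{n-2}\La e_{n-2}.
\end{equation}
In particular $\zeta^2$ commutes with $\eta$.

Next we transport $\eta$ along the chain. Put $C=c_2\cdots c_{n-3}$ and $C^*=c_{n-3}^*\cdots c_2^*$, and write
\[
p(T)=\prod_{i=3}^{n-2}(T-\la_i)=p_0(T^2)+Tp_1(T^2).
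\]
Then $CC^*=p(\zeta)e_2$ and $C^*C=p(\zeta)e_{n-2}$. We define
\[
\theta=C\eta C^*+mp_1(\zeta^2)e_2,
\]
and two polynomials in $z$ by
\[
\varpi=-mp_0,\qquad\kappa=(p_0^2-zp_1^2)(\la_{n-1}^2+\la_n^2-z)+m^2p_1^2.
\]

\begin{lemma}\label{theta}
In $e_2\La e_2$ we have $\zeta\theta+\theta\zeta=2\varpi(\zeta^2)$ and $\theta^2=\kappa(\zeta^2)$. Moreover $\varpi^2-z\kappa=\prod_{i=3}^n(\la_i^2-z)$.
\end{lemma}

\begin{proof}
Put $H=C\eta C^*$. By \eqref{fork} we have $\zeta H+H\zeta=-2mp(\zeta)$, which gives the first equation. We also have $\eta p(\zeta)=p(-\zeta)\eta-2mp_1(\zeta^2)$. Therefore
\[
H^2=C\eta p(\zeta)\eta C^*=p(\zeta)p(-\zeta)(\la_{n-1}^2+\la_n^2-\zeta^2)-2mp_1(\zeta^2)H,
\]
which gives the second. Finally $\varpi^2-z\kappa=(p_0^2-zp_1^2)(\la_{n-1}^2-z)(\la_n^2-z)$, and $p_0^2-zp_1^2=\prod_{i=3}^{n-2}(\la_i^2-z)$.
\end{proof}

Put $B=b^*b$. For $g\in e_2\La e_2$ we write $\langle g\rangle=bgb^*\in R$. Then $\langle g\rangle\langle g_1\rangle=\langle gBg_1\rangle$, and $\langle e_2\rangle=bb^*=0$. We define
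\[
x=\langle\zeta\rangle,\qquad z=x+\la_1^2,\qquad y_0=\langle\theta\rangle,\qquad v=\langle\zeta\theta\rangle=-\langle\theta\zeta\rangle.
\]

\begin{lemma}\label{equation}
The ring $R$ is commutative and is topologically generated over $\oo$ by $x$, $y_0$ and $v$. These elements satisfy
\[
v^2=zy_0^2-2\varpi(z)xy_0+\kappa(z)x^2.
\]
\end{lemma}

\begin{proof}
Since $c_1c_1^*=2\la_1e_1$, the square of $\zeta e_2-B=c_1^*c_1-\la_1e_2$ is $\la_1^2e_2$. As $B^2=0$, we get
\begin{equation}\label{anti}
\zeta B+B\zeta=(\zeta^2-\la_1^2)e_2.
\end{equation}
Hence $b\zeta^2=zb$ and $\zeta^2b^*=b^*z$.

For $2\le j\le n-2$ put $C_j=c_j\cdots c_{n-3}$, with $C_{n-2}=e_{n-2}$, and
\[
E_j=\oo[\zeta]e_j+\oo[\zeta]C_j\eta C_j^*.
\]
By \eqref{chain} and \eqref{fork}, each $E_j$ is a subalgebra and $c_jE_{j+1}c_j^*\subset E_j$. Moreover $E_{n-2}$ contains $d_1d_1^*$ and $d_2d_2^*$. By descending induction, every cycle at $j$ which avoids the vertices less than $j$ lies in $E_j$. Consequently every cycle at $2$ is a polynomial in $B$ and elements of $E_2=\oo[\zeta]e_2+\oo[\zeta]\theta$.

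It follows that $R$ is topologically generated by the $\langle g\rangle$ with $g\in E_2$. Since $\zeta^2$ commutes with $E_2$, these elements commute with $z$, and they are $\oo[z]$-linear combinations of $x$, $y_0$ and $v$. Using \eqref{anti} and Lemma \ref{theta}, we obtain
\begin{align*}
y_0v&=\langle\theta B\zeta\theta\rangle=x\langle\theta^2\rangle-\langle\theta\zeta B\theta\rangle=vy_0,\\
v^2&=-\langle\theta\zeta B\zeta\theta\rangle=-x\langle\theta\zeta\theta\rangle+z\langle\theta B\theta\rangle=-x\big(2\varpi(z)y_0-\kappa(z)x\big)+zy_0^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{geom}]
We use two classical facts on the preprojective algebra $\Pi$ of $Q$.
\begin{itemize}
\item For any value of the parameters, the deformed preprojective algebra has associated graded algebra $\Pi$ with respect to path length \cite{CBH}. Hence paths forming a basis of $\Pi$ also form a basis of the universal deformed algebra over the polynomial ring of parameters. In particular $t$ is a non-zero-divisor on $\La$, and $\La/t\La=\widehat\Pi$.
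\item The ring $R_0=e_0\widehat\Pi e_0$ is the $D_n$ surface singularity, and $M_0=\widehat\Pi e_0$ is the sum of its indecomposable Cohen--Macaulay modules. We have $\widehat\Pi=\End_{R_0}(M_0)$, and this algebra has global dimension two \cite{Au,RV}.
\end{itemize}

(a) Let $h_0$ be the right hand side of the equation in Lemma \ref{equation}. By Lemma \ref{theta} we have
\[
zh_0=(zy_0-\varpi(z)x)^2-F.
\]
The value of $-\varpi(z)x$ at $z=0$ is $(-1)^nP$. So we can write $zy_0-\varpi(z)x=(-1)^n(zy+P)$, where $y-(-1)^ny_0\in t\oo[z]$. Then $h_0=h$, and we get a surjection $\oo[[z,y,v]]/(v^2-h)\to R$. Modulo $t$ the equation is $v^2=zy^2+(-z)^{n-1}$. Thus the source is a three-dimensional domain. Since $\dim R=3$, the surjection is an isomorphism.

The equation is homogeneous if $\la_i,z,y,v$ have weights $1,2,n-2,n-1$. Substituting a linear form in $z,y,v$ for $t$ therefore adds only terms of higher weight to the equation of $D_n$. So the general hyperplane section is of type $D_n$.

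(b) Put $M=\La e_0$. Since $t$ is a non-zero-divisor on $M$ and $\La$, both are finitely generated Cohen--Macaulay $R$-modules. The composition
\[
\La/t\La\to\End_R(M)/t\End_R(M)\to\End_{R_0}(M_0)
\]
is bijective, and the second map is injective. Hence the first map is bijective, and $\La\simeq\End_R(M)$ by Nakayama's lemma. The element $t$ is a central non-zero-divisor in the radical, so $\La$ has global dimension three. Thus $M$ is a basic cluster tilting module, and $A=\ul{\End}_R(M)$.

(c) The closed point is the only singular point on $t=0$. At any other singular point we have $v=0$ and $zy+P=0$, so $z\ne0$. The identity $zh=(zy+P)^2-F$ then shows that $z$ is a multiple root of $F$. Hence the point lies on the curve $x=y_0=v=0$. Along this curve $h_0$ is a quadratic form in $x,y_0$ up to higher terms. Its discriminant is $\prod_{i\ge3}(\la_i^2-\la_1^2)\ne0$.
\end{proof}

\section{Isomorphisms between contraction algebras}\label{central}

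We now work in $A$, where $b=b^*=0$. We extend $\zeta$ by $\zeta e_1=\la_1e_1$. Then \eqref{chain} holds also for $j=1$, and $\zeta^2e_2=\la_1^2e_2$ by \eqref{anti}. Define
\[
\sigma=c_1\theta c_1^*-2\varpi(\la_1^2)e_1\in e_1Ae_1.
\]

\begin{lemma}\label{sigma}
The element $\sigma$ is central in $A$.
\end{lemma}

\begin{proof}
We have $c_1^*c_1=(\zeta+\la_1)e_2$ and $\zeta c_1^*=\la_1c_1^*$. By Lemma \ref{theta},
\[
c_1^*c_1\theta c_1^*=\big(2\varpi(\la_1^2)-\theta\zeta+\la_1\theta\big)c_1^*=2\varpi(\la_1^2)c_1^*.
\]
Thus $c_1^*\sigma=0$, and in the same way $\sigma c_1=0$. There are no other arrows at the vertex $1$.
\end{proof}

We write $g\equiv g_1$ if $g-g_1$ is an $\oo$-linear combination of commutators of paths. Put
\[
\omega=\la_1mp(0)=(-1)^n\la_1\la_3\la_4\cdots\la_n.
\]
Note that $\omega/\la_i\in\oo$ for all $i$, since $\la_2=-\la_1$.

\begin{lemma}\label{traceD}
We have $\sigma\equiv\sum_{i=1}^n(\omega/\la_i)\ep_i$.
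\end{lemma}

\begin{proof}
Let $g$ be a polynomial over $\oo$. The induction along the chain used in Lemma \ref{traceA} gives
\begin{equation}\label{T1}
g(\zeta)e_j\equiv\sum_{i\le j}g(\la_i)\ep_i\qquad(1\le j\le n-2).
\end{equation}
We claim that, at the vertex $n-2$,
\begin{equation}\label{T2}
\begin{split}
\zeta g(\zeta^2)&\equiv-\la_{n-1}g(\la_{n-1}^2)\ep_{n-1}-\la_ng(\la_n^2)\ep_n,\\
\eta g(\zeta^2)&\equiv\la_ng(\la_{n-1}^2)\ep_{n-1}+\la_{n-1}g(\la_n^2)\ep_n.
\end{split}
\end{equation}
For $g=1$ this follows from $d_1d_1^*\equiv-(\la_{n-1}-\la_n)e_{n-1}$ and $d_2d_2^*\equiv-(\la_{n-1}+\la_n)e_n$. Multiplying the first equation of \eqref{fork} by $\zeta g(\zeta^2)$ and by $\eta g(\zeta^2)$, we obtain
\[
\eta\zeta^2g(\zeta^2)\equiv-m\zeta g(\zeta^2),\qquad
\zeta^3g(\zeta^2)\equiv(\la_{n-1}^2+\la_n^2)\zeta g(\zeta^2)+m\eta g(\zeta^2).
\]
The right hand sides of \eqref{T2} satisfy the same recursion, so the claim follows by induction on $\deg g$. Comparing \eqref{T1} with \eqref{T2}, we get
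\begin{equation}\label{T3}
\sum_{i=1}^n\la_ig(\la_i^2)\ep_i\equiv0.
\end{equation}

Now we have
\[
\theta\equiv\eta p(\zeta)+mp_1(\zeta^2)e_2\equiv\eta p_0(\zeta^2)-mp_1(\zeta^2)e_{n-2}+mp_1(\zeta^2)e_2.
\]
For $3\le i\le n-2$ the equality $p(\la_i)=0$ gives $-p_1(\la_i^2)=p_0(\la_i^2)/\la_i$. Hence \eqref{T1} and \eqref{T2} yield
\[
\theta\equiv\sum_{i=3}^n\frac{mp_0(\la_i^2)}{\la_i}\,\ep_i.
\]
Moreover $\theta\zeta\equiv\varpi(\la_1^2)e_2$ by Lemma \ref{theta}. Therefore
\[
\sigma\equiv\theta(\zeta+\la_1)-2\varpi(\la_1^2)e_1\equiv\varpi(\la_1^2)(\ep_2-\ep_1)+\la_1\theta
\equiv\sum_{i=1}^n\frac{\la_1mp_0(\la_i^2)}{\la_i}\,\ep_i.
\]
By \eqref{T3} we may replace each $p_0(\la_i^2)$ by $p_0(0)=p(0)$.
\end{proof}

The proofs of the last two lemmas use only the relations. They remain valid if $\oo$ is replaced by $\CC[s][[t]]$, and this gives the main result of the section.

\begin{proposition}\label{flow}
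Let $\la_i\in t\,\CC[s][[t]]$, with $\la_2=-\la_1$ divisible by $t^2$, and assume that each $\la_i$ is non-zero for every value of $s$. Suppose that there is $\psi\in\CC[s][[t]]$ such that
\[
\frac{\partial\la_i}{\partial s}=\psi\,\la_1'\,\frac{\omega}{\la_i}\qquad(1\le i\le n).
\]
Then the algebras $A(\la|_{s=s_0})$ for $s_0\in\CC$ are all isomorphic.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the path algebra over $\CC[s,t]$ of the double of $Q\setminus\{0\}$, completed at the ideal $J$ generated by $t$ and the arrows. Let $\mathcal A$ be its quotient by the closed ideal generated by \eqref{rel}. We use the same letter $J$ for the image in $\mathcal A$.

By the identity $[a_1a_2,g]=[a_1,a_2g]+[a_2,ga_1]$, Lemma \ref{traceD} can be written as
\[
\sum_{i=1}^n\frac{\omega}{\la_i}\ep_i-\sigma=\sum_a\big([a,\xi_a]+[a^*,\xi_{a^*}]\big)\qquad\text{in }\mathcal A.
\]
Here $a$ runs over the arrows of $Q\setminus\{0\}$. Taking components in $\bigoplus_je_j\mathcal Ae_j$, we may assume that $\xi_a$ is parallel to $a^*$ and that $\xi_{a^*}$ is parallel to $a$.

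Put $g=\psi\la_1'$. Since $\sigma$ is central in $\mathcal A$, there is a continuous derivation $D\colon\mathcal F\to\mathcal A$ with
\[
D(e_j)=0,\quad D(s)=1,\quad D(t)=-\tfrac12\psi\sigma,\quad D(a)=-g\xi_{a^*},\quad D(a^*)=g\xi_a.
\]
It sends the left hand side of \eqref{rel} to $g\sum_a([a,\xi_a]+[a^*,\xi_{a^*}])$. It sends the right hand side to
\[
\sum_i\frac{\partial\la_i}{\partial s}\ep_i-\tfrac12\psi(\la_1'-\la_2')\sigma=g\Big(\sum_i\frac{\omega}{\la_i}\ep_i-\sigma\Big).
\]
These two elements are equal. Hence $D$ induces a derivation of $\mathcal A$.

We have $\sigma\in J^2$, and $t$ divides $g$. So $D$ maps $t$ and all arrows into $J^2$. It therefore preserves each $J^k$. The module $J^k/J^{k+1}$ is spanned over $\CC[s]$ by monomials in $t$ and the arrows, and $D$ acts on it by differentiating the coefficients. Consequently $D$ is locally nilpotent on each $\mathcal A/J^k$.

For $s_0\in\CC$, the maps $\exp(s_0D)$ are then compatible automorphisms of the algebras $\mathcal A/J^k$, and they send $s$ to $s+s_0$. Reducing modulo $s-s_0$ and $s$ respectively, and passing to the limit, we obtain $A(\la|_{s=s_0})\simeq A(\la|_{s=0})$.
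\end{proof}

\section{A non-trivial family}\label{family}

The flow in Proposition \ref{flow} adds one and the same series to all the $\la_i^2$. We now choose the $\la_i$ so that this changes the singularity. Put
\[
r=n-4,\qquad N=16r-1,\qquad\beta=-\frac{r}{26r-2}.
\]
For $w^4=1$ let
\begin{equation}\label{roots}
z_w=wt^{6r}+t^{8r}+\beta w^3t^{10r}+st^{N-1}.
\end{equation}
We choose $\la_i\in\CC[s][[t]]$ as square roots in such a way that $\la_2=-\la_1$ and
\[
\la_1^2=z_1,\quad\la_3^2=z_{\sqrt{-1}},\quad\la_4^2=z_{-1},\quad\la_5^2=z_{-\sqrt{-1}},\quad
\la_i^2=i^2t^2+st^{N-1}\ \ (6\le i\le n).
\]
The leading coefficients of the $\la_i$ do not depend on $s$. Their orders in $t$ are $3r$ for $i\le5$ and $1$ for $i\ge6$. Hence $\ord P=N$. Let $R_s=R(\la)$, and let $\pi_s$ be the crepant resolution given by Proposition \ref{geom}(b).

Theorem \ref{main1}(a) follows from Proposition \ref{geom}(c). We have $\partial\la_i/\partial s=t^{N-1}/(2\la_i)$ and $\ord(\la_1'\omega)=N-1$. So Proposition \ref{flow} applies with $\psi=t^{N-1}/(2\la_1'\omega)$, and this proves Theorem \ref{main1}(b).

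For part (c) we need the following result. Here $h$ is defined by \eqref{defh}, and subscripts denote partial derivatives.

\begin{proposition}\label{KS}
For every value of $s$ we have $h_s\notin(h,h_y,h_z,h_t)$ in $\oo[[z,y]]$.
\end{proposition}

We fix a value of $s$. Our plan is the following.
\begin{itemize}
\item[(i)] We turn a relation $h_s\in(h,h_y,h_z,h_t)$ into a condition on the four roots $z_w$.
\item[(ii)] We construct a linear form which shows that this condition fails.
\end{itemize}

We identify $\oo^4$, indexed by the fourth roots of unity, with $E=\oo[w]/(w^4-1)$. Let $\rho=(z_w)\in E$ be the element given by \eqref{roots}. It is $t^{6r}$ times a unit. Put
\[
\chi=2P'-P\rho'/\rho\in E.
\]
Let $\mathcal T\subset E$ be the sum of $t^{N+2r}E$ and the $\oo$-submodule generated by
\[
\rho^j\ \ (j\ge1),\qquad\rho^j\rho'\ \ (j\ge0),\qquad t^N\cdot1,\qquad\chi.
\]

\begin{lemma}\label{step1}
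If $h_s\in(h,h_y,h_z,h_t)$, then $t^{N-1}\cdot1\in\mathcal T$.
\end{lemma}

\begin{proof}
Choose $\alpha,\delta\in\oo[[z,y]]$ such that
\begin{equation}\label{tj}
h_s-\alpha h_z-\delta h_t\in(h,h_y).
\end{equation}
We restrict this relation to two loci.

First we restrict to $zy+P=0$ near the point $o_w=(z_w,-P/z_w)$. Both coordinates of $o_w$ lie in $t\oo$. So Taylor expansion at $o_w$, followed by the substitution $y=-P/z$, gives a ring homomorphism $\oo[[z,y]]\to\CC((t))[[z-z_w]]$. Differentiating $zh=(zy+P)^2-F$, we see that in the target
\[
h_y=0,\qquad zh=-F,\qquad zh_s=-F_s,\qquad zh_t=-F_t,\qquad zh_z=-F_z-h.
\]
Hence $(F_s-\alpha F_z-\delta F_t)/F$ has no pole at $z=z_w$. Its residue is the multiplicity of this root times $-t^{N-1}-\alpha(o_w)+\delta(o_w)z_w'$. Writing $o=(\rho,-P/\rho)$, we obtain
\begin{equation}\label{residue}
t^{N-1}=-\alpha(o)+\delta(o)\rho'\qquad\text{in }E.
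\end{equation}

Next we reduce modulo $(z,t^N)$. Put $G=(P^2-F)/z$. Up to sign, $G(0)$ and $G_z(0)$ are the elementary symmetric functions of degrees $n-1$ and $n-2$ in the $\la_i^2$. Their orders are at least $2N-6r$ and $2N-12r$. It follows that $G(0)$, $G_z(0)$, $G_t(0)$ and $G_s(0)$ are divisible by $t^N$. So are $P$ and $P_s$. Thus, modulo $(z,t^N)$, the elements $h$, $h_y$ and $h_s$ vanish, while $h_z$ becomes $y^2$ and $h_t$ becomes $2P'y$.

Write $\alpha|_{z=0}=\sum\alpha_jy^j$ and $\delta|_{z=0}=\sum\delta_jy^j$ with $\alpha_j,\delta_j\in\oo$. The coefficients of $y^2$ and $y^3$ in \eqref{tj} give
\begin{equation}\label{axis}
\alpha_0+2\delta_1P'\in t^N\oo,\qquad\alpha_1\in t^{N-1}\oo.
\end{equation}

Finally we expand \eqref{residue}, using $\oo[[z,y]]=\oo[[z]]+\oo y+(zy,y^2)$. We have $y(o)\in t^{10r-1}E$ and $(zy)(o)=-P$. So the values of the ideal $(zy,y^2)$ at $o$ lie in $t^N\oo\cdot1+t^{N+2r}E$, and their products with $\rho'$ lie in $t^{N+2r}E$. By \eqref{axis} we also have $\alpha_1y(o)\in t^{N+2r}E$. The terms coming from $\oo[[z]]$ lie in $\mathcal T$, with the exception of $-\alpha_0$. What remains is
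\[
-\alpha_0-\delta_1P\rho'/\rho\in\delta_1\chi+t^N\oo\cdot1.
\]
Hence the right hand side of \eqref{residue} lies in $\mathcal T$.
\end{proof}

\begin{lemma}\label{step2}
We have $t^{N-1}\cdot1\notin\mathcal T$.
\end{lemma}

\begin{proof}
We define an $\oo$-linear map $\varphi\colon E\to\CC((t))$ by
\[
\varphi(1)=t^{-N},\qquad\varphi(w^2)=0,\qquad\varphi(\rho)=\varphi(\rho')=0.
\]
The last two conditions read
\begin{align*}
t^{6r}\varphi(w)+\beta t^{10r}\varphi(w^3)+t^{8r-N}+st^{-1}&=0,\\
6rt^{6r}\varphi(w)+10r\beta t^{10r}\varphi(w^3)+8rt^{8r-N}+(N-1)st^{-1}&=0.
\end{align*}
They have a unique solution, and it satisfies
\[
\varphi(w^3)\in-\frac1{2\beta}\,t^{-N-2r}(1+t\oo),\qquad\varphi(w)\in t^{2r-N}\oo.
\]
Since $\varphi(t^{N-1})=t^{-1}$, it suffices to show $\varphi(\mathcal T)\subset\oo$.

Clearly $\varphi(t^N)$ and $\varphi(t^{N+2r}E)$ lie in $\oo$. As $N+2r=18r-1$, this covers $\rho^j$ for $j\ge3$ and $\rho^j\rho'$ for $j\ge2$. We have
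\[
\rho^2\in w^2t^{12r}+2wt^{14r}+(1+2\beta)t^{16r}+t^{18r}E.
\]
Since $\varphi$ maps $w^2t^{12r-1}$, $wt^{14r-1}$ and $t^{16r-1}$ into $\oo$, it also maps $\rho^2$ and $\rho\rho'$ into $\oo$.

It remains to consider $\chi$. We have
\[
P'/P\in N/t+\oo,\qquad\rho'/\rho\in6r/t+2rw^3t^{2r-1}+t^{2r}E.
\]
Therefore
\[
\varphi(\chi)\in\frac{P}{t^N}\Big(2N-6r+\frac r\beta\Big)t^{-1}+\oo.
\]
The bracket vanishes by the choice of $\beta$, since $2N-6r=26r-2$.
\end{proof}

Proposition \ref{KS} follows from Lemmas \ref{step1} and \ref{step2}.

\begin{proof}[Proof of Theorem \ref{main1}(c)]
Put $f^{(s)}=v^2-h\in\CC[[t,z,y,v]]$, and let $\mathfrak n$ be the maximal ideal of this ring. The coefficients of $f^{(s)}$ are polynomials in $s$. Assume that $R_s\simeq R_{s_0}$ for infinitely many $s$. For these $s$, the series $f^{(s)}$ is obtained from $f^{(s_0)}$ by an automorphism and multiplication with a unit.

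Fix $\ell\ge1$. The automorphisms and units modulo $\mathfrak n^\ell$ form an algebraic group, which acts on $\CC[[t,z,y,v]]/\mathfrak n^\ell$. The curve $s\mapsto f^{(s)}$ meets the orbit of $f^{(s_0)}$ for infinitely many $s$, so it lies in the closure of this orbit. The orbit is open in its closure. Hence the curve lies in the orbit near $s_0$, and its derivative at $s_0$ is tangent to the orbit.

Thus $-h_s$, taken at $s_0$, lies in the sum of $\mathfrak n^\ell$ and the ideal generated by $f^{(s_0)}$ and its partial derivatives. This holds for every $\ell$. By Krull's intersection theorem, $h_s$ lies in that ideal. Setting $v=0$, we get $h_s\in(h,h_y,h_z,h_t)$, which contradicts Proposition \ref{KS}.
\end{proof}

\end{document}
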